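\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\def\dbar{{\bar\partial}}
\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Fundamental cycles as traces of division formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of L\"ark\"ang and Wulcan that
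expresses the fundamental cycle of an analytic space through the
differentials and the residue current of a locally free resolution.
Cauchy's formula provides an integral kernel for the identity map of
the structure sheaf, and the theorem follows by taking the trace.
The proof uses only the given resolution. It applies to coherent
sheaves that need not have pure dimension, and to arbitrary connections.
\end{abstract}

\maketitle

\section{Introduction}

If $Z$ is the divisor of a holomorphic function $h$ on a complex
manifold $X$, then the \emph{Poincar\'e-Lelong formula} can be
expressed by means of the residue current $\dbar(1/h)$ as
\begin{equation}\label{eq:pl}
\frac{1}{2\pi i}\dbar\frac1h\wedge dh=[Z].
\end{equation}
For a germ $h$ at $0\in\C$, this is a statement about a trace. Indeed,
Hermite's interpolation operator
\begin{equation}\label{eq:hermite}
f\mapsto\frac{1}{2\pi i}\int_\zeta f(\zeta)\,\dbar\frac{1}{h(\zeta)}
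\wedge\frac{h(\zeta)-h(z)}{\zeta-z}\,d\zeta
\end{equation}
induces the identity on $\Ok_0/(h)$, so its trace is the order of $h$.
The trace is also the integral of the kernel over the diagonal
$z=\zeta$, where the kernel equals the left-hand side of \eqref{eq:pl}.
The purpose of this note is to show that the same argument proves the
generalization of \eqref{eq:pl} to analytic spaces due to L\"ark\"ang
and Wulcan, \cite{LW}.

Let $\F$ be a coherent sheaf on $X$ whose support has positive
codimension. Its \emph{cycle} is the current $[\F]=\sum m_i[Z_i]$. Here
$Z_i$ runs through the irreducible components of $\supp\F$, and the
\emph{geometric multiplicity} $m_i$ is the length of the localization
of $\F_x$ at the ideal of $Z_i$, for generic $x\in Z_i$. The
\emph{fundamental cycle} of a possibly non-reduced subspace
$Z\subset X$ is $[Z]=[\Ok_Z]$. A \emph{Hermitian locally free
resolution} $(E,\varphi)$ of $\F$ is an exact sequence of sheaves
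\[
0\to E_\nu\xrightarrow{\varphi_\nu}\cdots\xrightarrow{\varphi_2}E_1
\xrightarrow{\varphi_1}E_0\xrightarrow{\ \tau\ }\F\to0
\]
in which the $E_k$ are Hermitian holomorphic vector bundles. Andersson
and Wulcan, \cite{AW1}, attached to it a residue current $R=\sum R_k$,
where $R_k$ is a $\Hom(E_0,E_k)$-valued $(0,k)$-current. The following
is \cite[Theorems~1.1 and~1.2]{LW}.

\begin{thm}\label{thm:main}
Let $Z\subset X$ be an analytic space such that $Z_{\rm red}$ has pure
codimension $p\geq1$, and let $(E,\varphi)$ be a Hermitian locally free
resolution of $\Ok_Z$. Choose any connections on $E_0,\dots,E_p$, denote
by $D$ the induced connection on homomorphisms, and put
\[
\Theta=\frac{1}{(2\pi i)^pp!}D\varphi_1\cdots D\varphi_pR_p.
\]
Then
\[
\tr\Theta=\tau\Theta\tau^{-1}=[Z].
\]
In particular, $\Theta=[Z]$ when $\rank E_0=1$.
\end{thm}

The scalar current $\tau\Theta\tau^{-1}$ is locally given by
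$\tilde\tau\Theta e$, where $\tilde\tau\colon E_0\to\Ok_X$ is any lifting
of $\tau$ and $e$ is any holomorphic section of $E_0$ with $\tau e=1$.

For the Koszul complex of a complete intersection, the theorem amounts
to a formula of Coleff and Herrera, \cite{CH}, which Demailly and
Passare, \cite{DP}, carried over to locally complete intersections. A
cohomological counterpart for Cohen-Macaulay spaces is due to
Lejeune-Jalabert, \cite{LJ}. The proof in \cite{LW} compares
$(E,\varphi)$ with a universal free resolution. L\"ark\"ang and Wulcan
later found a simpler proof, \cite[Section~3]{LW2}, by induction over a
filtration; it is the simplest earlier proof that we know of. They also
extended the result to coherent sheaves and to complexes, and Wei,
\cite{Wei}, has given a version for cohesive modules.

\smallskip

Our proof stays with the given resolution. In Section~\ref{sec:div} we
write down a form $H_p(\zeta,z)$ that replaces the difference quotient in
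\eqref{eq:hermite}. It is an integral of $d\varphi_1\cdots d\varphi_p$
over a simplex, so on the diagonal it equals
$d\varphi_1\cdots d\varphi_p/p!$. By the one-variable Cauchy formula,
$(2\pi i)^{-p}H_pR_p$ is a kernel for the identity map of $\F$. In
Section~\ref{sec:proof} we take the trace and obtain the multiplicity.
Division formulas of this kind are due to Andersson, \cite{And1}, see
also \cite[Section~5]{AW1}, and for complete intersections the trace
argument is classical, see \cite{SS}. Section~\ref{sec:rel} contains a
more detailed comparison with earlier work.

The argument requires neither that $\F$ is a structure sheaf nor that it
has pure dimension. Write $W_p$ for the union of the components of
$\supp\F$ of codimension $p$, and $[\F]_p$ for the corresponding part of
$[\F]$. Let $R_{[p]}=\mathbf 1_{W_p}R_p$, cf.\ Section~\ref{ssec:pm}.

\begin{thm}\label{thm:general}
Let $(E,\varphi)$ be a Hermitian locally free resolution of a coherent
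sheaf $\F$ whose support has positive codimension, and let $D$ be
induced by any connections on the $E_k$. Then, for each $p\geq1$,
\begin{equation}\label{eq:general}
\frac{1}{(2\pi i)^pp!}\tr\big(D\varphi_1\cdots D\varphi_pR_{[p]}\big)=[\F]_p.
\end{equation}
\end{thm}

Taking $\F=\Ok_Z$ and summing over $p$ gives \cite[Theorem~1.5]{LW}. It
is pointed out in \cite{LW2} that the proofs in \cite{LW} use that the
connections are of type $(1,0)$, and the results of \cite{LW2} are stated
under this hypothesis. We do not need it, so the theorems of \cite{LW}
hold as originally stated.

\section{Preliminaries}\label{sec:prel}

From residue theory we will use only Proposition~\ref{prop:pm} and the
properties of $R$ recalled at the beginning of Section~\ref{ssec:res}.
These are also part of the background in \cite{LW} and \cite{LW2}.

\subsection{Pseudomeromorphic currents}\label{ssec:pm}

The pseudomeromorphic currents of \cite{AW2} form a sheaf of modules
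over the smooth forms. Let $\chi$ be a smooth function on $[0,\infty)$
that is $0$ near $0$ and $1$ near $\infty$. The following facts are in
\cite[Section~2]{AW2}; see also \cite[Section~2]{AW3}.

\begin{prop}\label{prop:pm}
Let $\mu$ be a pseudomeromorphic current, and let $V$ be the zero set of
a tuple $h=(h_j)$ of holomorphic functions.
\begin{enumerate}
\item[(i)] The limit
$\mathbf 1_V\mu=\lim_{\epsilon\to0}\big(1-\chi(|h|^2/\epsilon)\big)\mu$
exists and depends only on $\mu$ and $V$. It is pseudomeromorphic and has
support in $V$.
\item[(ii)] If $\supp\mu\subset V$, then $\bar h_j\mu=0$ and
$d\bar h_j\wedge\mu=0$.
\item[(iii)] (Dimension principle.) If $\supp\mu\subset V$ and $\mu$ has
bidegree $(*,q)$ with $q<\codim V$, then $\mu=0$.
\end{enumerate}
\end{prop}

\subsection{Superstructure}

Our sign conventions are those of \cite{AW1} and \cite{LW}. Let
$E=\bigoplus E_k$. Sections of $E_k$ have degree $k$, homomorphisms
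$E_\ell\to E_k$ have degree $k-\ell$, and
\[
(\omega\otimes a)(\omega'\otimes a')
=(-1)^{(\deg a)(\deg\omega')}\,\omega\wedge\omega'\otimes aa'
\]
if $\omega,\omega'$ are forms (one of them may be a current), $a$ is a
section of $\End E$, and $a'$ is a section of $\End E$ or $E$. Parity
refers to the total degree. The operators $\dbar$ and $D$, as well as
contraction with a vector field, are odd derivations. The map
$\varphi=\sum\varphi_k$ is odd and $D\varphi$ is even. Applying $D$ to
$\varphi^2=0$ we get
\begin{equation}\label{eq:commute}
(D\varphi)\varphi=\varphi D\varphi.
\end{equation}

\subsection{Residue currents}\label{ssec:res}

Let $\F$ and $(E,\varphi)$ be as in Theorem~\ref{thm:general}. The current
$R=\sum_{k\geq1}R_k$ is constructed in \cite[Section~2]{AW1} together with
a current $U=\sum_{k\geq1}U_k$, where $U_k$ is $\Hom(E_0,E_k)$-valued and
of bidegree $(0,k-1)$, such that
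\begin{equation}\label{eq:U}
\varphi U-\dbar U=\Id_{E_0}-R.
\end{equation}
The current $R$ has support in $\supp\F$ and is pseudomeromorphic,
\cite[Section~2]{AW2}. By \cite[Theorem~1.1]{AW1},
\begin{equation}\label{eq:ann}
R\varphi_1=0.
\end{equation}

\begin{lma}\label{lma:conn}
If $\supp\F$ has codimension $p$, then
$\tr(D\varphi_1\cdots D\varphi_pR_p)=\tr\big((D\varphi)^pR_p\big)$ is the
same for all choices of connections.
\end{lma}

\begin{proof}
Applying $\varphi-\dbar$ to \eqref{eq:U} gives $\varphi R=\dbar R$. Since
$R_{p-1}=0$ by the dimension principle, $\varphi R_p=0$. In local
holomorphic frames we have $D\varphi=d\varphi+\theta\varphi+\varphi\theta$,
where $\theta$ is the connection form. By \eqref{eq:commute}, $\varphi$
commutes with both $D\varphi$ and $d\varphi$, and so
\[
(D\varphi)^p-(d\varphi)^p=\beta\varphi+\varphi\beta,\qquad
\beta=\sum_{k=1}^p(D\varphi)^{k-1}\theta\,(d\varphi)^{p-k}.
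\]
Now $\beta\varphi R_p=0$, and
$\tr(\varphi\beta R_p)=\pm\tr(\beta R_p\varphi_1)=0$ by \eqref{eq:ann}.
\end{proof}

\section{A division formula}\label{sec:div}

In this section $X$ is a polydisc centered at the origin in
$\C^p_\zeta\times\C^n_w$, the bundles $E_k$ are holomorphically trivial,
and $\supp\F=W:=\{\zeta=0\}$. We let $z$ be a second copy of the variable
$\zeta$. It is treated as a parameter, so all forms and currents live
on $X$.

\subsection{Hefer forms}

Let $\delta$ be contraction with
$\sum_j(\zeta_j-z_j)\partial/\partial\zeta_j$. For $0\leq t\leq1$ put
\[
\varphi(t)=\varphi\big(z+t(\zeta-z),w\big),\qquad
A(t)=\sum_{j=1}^pd\zeta_j\otimes
\frac{\partial\varphi}{\partial\zeta_j}\big(z+t(\zeta-z),w\big).
\]
We define $H=H_0+\dots+H_p$ by $H_0=\Id_E$ and
\begin{equation}\label{eq:H}
H_k=\int_{0\leq t_1\leq\dots\leq t_k\leq1}A(t_1)\cdots A(t_k)\,dt_1\cdots dt_k.
\end{equation}
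Thus $H_k$ is a $k$-form in $d\zeta_1,\dots,d\zeta_p$ that is holomorphic
in $(\zeta,z,w)$ and maps $E_{\ell+k}$ to $E_\ell$. In particular, $H$ is
even. When $z=\zeta$ the integrand is independent of the $t_j$, and the
simplex has volume $1/k!$. Hence
\begin{equation}\label{eq:diag}
H_p|_{z=\zeta}=\frac{1}{p!}(d\varphi)^p\quad\text{modulo }dw_1,\dots,dw_n.
\end{equation}

\begin{lma}\label{lma:hefer}
We have $\delta H=H\varphi(\zeta,w)-\varphi(z,w)H$.
\end{lma}

\begin{proof}
Define $H(t)$ as $H$, but with the upper limit $1$ in \eqref{eq:H} replaced
by $t$. Then $H(0)=\Id_E$ and $H'(t)=H(t)A(t)$. By the chain rule,
$\delta A(t)=\varphi'(t)$, and $A(t)$ commutes with $\varphi(t)$ by
\eqref{eq:commute} for $D=d$. Therefore
$G(t):=\delta H(t)-H(t)\varphi(t)+\varphi(0)H(t)$ satisfies, with the
argument $t$ suppressed,
\[
G'=(\delta H)A+H\varphi'-HA\varphi-H\varphi'+\varphi(0)HA=GA.
\]
Since $G(0)=0$, it follows that $G(1)=0$.
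\end{proof}

\subsection{A kernel for the identity map}

Let $\pi\colon X\to W$ be the projection $(\zeta,w)\mapsto w$. If $\mu$ is
a $(p,p)$-current whose support is proper over $W$, then $\pi_*\mu$ is the
distribution $\psi\mapsto\int\mu\wedge\pi^*\psi$, where $\psi$ is a test
form of bidegree $(n,n)$ on $W$. Since $\psi$ has top degree, $\pi_*$
annihilates all terms that contain some $dw_j$, and $\pi_*\dbar u=0$ if
$\supp u$ is proper over $W$. Consider the $\End E_0$-valued
$(p,p)$-current
\[
K=\frac{1}{(2\pi i)^p}H_pR_p,
\]
which depends holomorphically on $z$.

\begin{prop}\label{prop:div}
For each holomorphic section $f=f(\zeta,w)$ of $E_0$ there is an
$E_1$-valued distribution $q$ on $W$, depending holomorphically on $z$
near $0$, such that
\begin{equation}\label{eq:div}
\pi_*(Kf)=f(z,w)+\varphi_1(z,w)q.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho$ be a smooth function on $\C$ that has support in a small disc
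and equals $1$ near $0$. For $z$ near $0$,
\[
g=\bigwedge_{j=1}^p\Big(\rho(\zeta_j)+\dbar\rho(\zeta_j)\wedge
\frac{d\zeta_j}{z_j-\zeta_j}\Big)
\]
is a smooth even form that is holomorphic in $z$. It equals $1$ near $W$,
so that $gR=R$, and its support is proper over $W$. Each factor is
annihilated by $\delta-\dbar$, and hence so is $g$. Let $u=gHUf$. We have
$\delta U=0$, $\dbar H=0$, and $Hf=f$, and so Lemma~\ref{lma:hefer} and
\eqref{eq:U} give
\[
(\delta-\dbar)u=gH(\varphi U-\dbar U)f-\varphi(z,w)u=gf-HRf-\varphi(z,w)u.
\]
Take the $E_0$-valued component of bidegree $(p,p)$ and apply $\pi_*$.
The term $\dbar u$ does not contribute. Neither does $\delta u$, since $u$
has holomorphic degree at most $p$. The term $HRf$ gives
$(2\pi i)^p\pi_*(Kf)$, and $\varphi(z,w)u$ gives $\varphi_1(z,w)$ times a
distribution that is holomorphic in $z$. Finally, $gf$ gives
\[
\int_\zeta f(\zeta,w)\bigwedge_{j=1}^p
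\Big(\dbar\rho(\zeta_j)\wedge\frac{d\zeta_j}{z_j-\zeta_j}\Big)=(2\pi i)^pf(z,w),
\]
by Cauchy's formula in each variable.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:general}}
\label{sec:proof}

We begin with the situation at a generic point of $\supp\F$. Keep the
setting of Section~\ref{sec:div}, let $\I=(\zeta_1,\dots,\zeta_p)$, and
assume that for some $r\geq1$,
\begin{equation}\label{eq:generic}
\I^r\F=0\quad\text{and}\quad\I^k\F/\I^{k+1}\F\text{ is free over }
\Ok_X/\I\text{ for }0\leq k<r.
\end{equation}
Since length is additive, the ranks of these quotients add up to the
geometric multiplicity $m$ of $W$ in $\F$. Note also that
$\I^rE_0\subset\im\varphi_1$, so that $\I^rR=0$ by \eqref{eq:ann}. Let
\[
T=\frac{1}{(2\pi i)^pp!}\tr\big((d\varphi)^pR_p\big).
\]
In the next two lemmas we work with germs at the origin.

\begin{lma}\label{lma:trace}
We have $\pi_*T=m$, and $\pi_*(\zeta^\gamma T)=0$ for each multi-index
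$\gamma\neq0$.
\end{lma}

\begin{proof}
Regard all modules as modules over $\C\{w\}$. By \eqref{eq:generic}, $\F$
is a successive extension of free modules, so it is free of rank $m$. The
module of jets $J_k=E_k/\I^rE_k$ is also free. A basis is given by the
$\zeta^\alpha e$, where $|\alpha|<r$ and $e$ runs through the frame of
$E_k$. We get an exact sequence of free modules of finite rank
\[
J_1\xrightarrow{\varphi_1}J_0\xrightarrow{\ \tau\ }\F\to0,
\]
whose maps we view as matrices of holomorphic functions of $w$. Choose
$s\colon\F\to J_0$ with $\tau s=\Id$. Then $\Id-s\tau$ factors through
$\varphi_1$.

Let $K_\alpha$ be the coefficient of $z^\alpha$ in the Taylor expansion of
$K$ at $z=0$, and put
\[
Pf=\sum_{|\alpha|<r}\zeta^\alpha\,\pi_*(K_\alpha f),\qquad f\in J_0.
\]
This is well defined since $\I^rR=0$, and it is $\C\{w\}$-linear in $f$.
In the basis of $J_0$, $P$ is thus a square matrix of distributions in
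$w$. By \eqref{eq:ann}, $P\varphi_1=0$. Comparing the Taylor coefficients
in $z$ of order less than $r$ in \eqref{eq:div}, we see that
$P=\Id+\varphi_1Q$ for some matrix $Q$ of distributions. Hence
$\tau P=\tau$.

For any $\gamma$, we now compute the trace of $P\zeta^\gamma$ in two ways.
Multiplication by $\zeta^\gamma$ commutes with $\varphi_1$, so
$P\zeta^\gamma(\Id-s\tau)=0$ and
\[
\tr(P\zeta^\gamma)=\tr(P\zeta^\gamma s\tau)=\tr(\tau P\zeta^\gamma s)
=\tr(\tau\zeta^\gamma s).
\]
The map $\tau\zeta^\gamma s$ is multiplication by $\zeta^\gamma$ on $\F$.
If $\gamma=0$ its trace is $m$. Otherwise it is nilpotent and its trace
is $0$. On the other hand, adding the diagonal entries of $P\zeta^\gamma$
we get
\[
\tr(P\zeta^\gamma)=\sum_{|\alpha|<r}\pi_*\big(\zeta^{\gamma+\alpha}\tr K_\alpha\big)
=\frac{1}{(2\pi i)^p}\pi_*\big(\zeta^\gamma\tr(H_p|_{z=\zeta}R_p)\big)
=\pi_*(\zeta^\gamma T).
\]
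The second equality holds since $\I^rR=0$, and the third one follows from
\eqref{eq:diag}.
\end{proof}

\begin{lma}\label{lma:local}
We have $T=m[W]$.
\end{lma}

\begin{proof}
Let $S=T-m[W]$. By Lemma~\ref{lma:trace}, $\pi_*(\zeta^\gamma S)=0$ for all
$\gamma$. Moreover, $S$ is annihilated by $\I^r$ and, in view of
Proposition~\ref{prop:pm}~(ii), by all $\bar\zeta_j$ and $d\bar\zeta_j$.
Modulo these, any test form of bidegree $(0,n)$ is by Taylor's formula a
sum $\sum_{|\gamma|<r}\zeta^\gamma\pi^*\psi_\gamma$, where the
$\psi_\gamma$ are test forms on $W$. It follows that
$S\wedge dw_1\wedge\dots\wedge dw_n=0$.

Neither $S$ nor the assumption \eqref{eq:generic} depends on the choice of
the coordinates $w$. Therefore $S\wedge dy_1\wedge\dots\wedge dy_n=0$
whenever $y_j\in\{w_j,w_j+\zeta_1,\dots,w_j+\zeta_p\}$ for each $j$. By
multilinearity the same holds whenever
$y_j\in\{w_j,\zeta_1,\dots,\zeta_p\}$, and these products span the
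$(n,0)$-forms. As $S$ has bidegree $(p,p)$ and $\dim X=p+n$, we conclude
that $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\I$ be the radical ideal sheaf of $\supp\F$. The statement is local,
so by the Nullstellensatz we may assume that $\I^r\F=0$ for some $r$. Let
$V$ be the set of points of $W_p$ at which $\supp\F$ is singular or one of
the sheaves $\I^k\F/\I^{k+1}\F$, $k<r$, is not locally free over
$\Ok_X/\I$. A coherent sheaf on a reduced space is locally free outside a
nowhere dense analytic subset, so $V$ is analytic of codimension greater
than $p$.

Near a point of $W_p\setminus V$ we have $R_{[p]}=R_p$, and we can choose
coordinates and frames as in Section~\ref{sec:div} so that
\eqref{eq:generic} holds. There \eqref{eq:general} follows from
Lemmas~\ref{lma:conn} and~\ref{lma:local}. Both sides vanish outside
$W_p$, so \eqref{eq:general} holds in $X\setminus V$.

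Locally write $V=\{h=0\}$ and put $\chi_\epsilon=\chi(|h|^2/\epsilon)$.
Then \eqref{eq:general} holds everywhere after multiplication by
$\chi_\epsilon$. Let $\epsilon\to0$. We have
$\chi_\epsilon[\F]_p\to[\F]_p$ by dominated convergence, and
$\chi_\epsilon R_{[p]}\to R_{[p]}$ since $\mathbf 1_VR_{[p]}=0$ by the
dimension principle. This proves \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $W_p=Z_{\rm red}$ and $R_{[p]}=R_p$, so $\tr\Theta=[Z]$ by
Theorem~\ref{thm:general}. Let $\tilde\tau$ and $e$ be as in the
introduction. The image of $\Id_{E_0}-e\tilde\tau$ lies in
$\ker\tau=\im\varphi_1$. By \eqref{eq:ann} we thus have
$\Theta=\Theta e\tilde\tau$, and so
$\tr\Theta=\tilde\tau\Theta e=\tau\Theta\tau^{-1}$.
\end{proof}

\section{An example}

When $p=1$, $n=0$, and $\varphi_1=h$, the map $f\mapsto\pi_*(Kf)$ is
precisely \eqref{eq:hermite}. Let us work out a case that is not a
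complete intersection.

\begin{ex}
Let $Z\subset\C^2$ be defined by $(\zeta_1,\zeta_2)^2$. A free resolution
of $\Ok_Z$ is given by
\[
\varphi_1=\begin{bmatrix}\zeta_1^2&\zeta_1\zeta_2&\zeta_2^2\end{bmatrix},
\qquad
\varphi_2=\begin{bmatrix}-\zeta_2&0\\ \zeta_1&-\zeta_2\\0&\zeta_1\end{bmatrix}.
\]
Then
$d\varphi_1d\varphi_2=3\,d\zeta_1\wedge d\zeta_2\otimes[\,\zeta_1\ \ \zeta_2\,]$,
and \eqref{eq:H} gives
\[
H_2=d\zeta_1\wedge d\zeta_2\otimes
\begin{bmatrix}z_1+\zeta_1/2&\ z_2+\zeta_2/2\end{bmatrix}.
\]
Let $\mu_1,\mu_2$ be the entries of
$(2\pi i)^{-2}d\zeta_1\wedge d\zeta_2\wedge R_2$. The terms of
\eqref{eq:div} that are linear in $z$ show that
$\int f\mu_j=(\partial f/\partial\zeta_j)(0)$. Hence $\pi_*(Kf)$ is the
first order Taylor polynomial of $f$. On the diagonal we get
$T=\frac32(\zeta_1\mu_1+\zeta_2\mu_2)$, whose integral is
$3=\dim_\C\Ok_{Z,0}$.
\end{ex}

\section{Relation to earlier work}\label{sec:rel}

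\subsection{The proofs in \cite{LW} and \cite{LW2}}

Both proofs begin by showing that $\tr\Theta$ is independent of the
resolution, which rests on the comparison formula for residue currents,
\cite{Lar}. In \cite{LW}, the current is then computed for a universal
free resolution by a second comparison, now with a Koszul complex. In
\cite{LW2}, the comparison formula is instead applied to mapping cones.
This shows that $\tr\Theta$ is additive in short exact sequences, and
induction again leads to a Koszul complex. In both papers the residue
current of the Koszul complex is identified with a Coleff-Herrera product,
see \cite{PTY}, and the formula from \cite{CH} is applied.

We share with these proofs the reduction to generic points by the
dimension principle, and Lemma~\ref{lma:conn} is an elementary instance of
the computations in \cite[Section~4]{LW}. All the steps listed in the
previous paragraph are avoided. No second complex is introduced and no
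special case of the theorem is used, not even \eqref{eq:pl}. That
$\tr\Theta$ does not depend on the resolution or the metrics comes out as
a consequence. We have not considered the extension in \cite{LW2} to
complexes with several nonvanishing homology sheaves.

\subsection{Division formulas and Bezoutians}

Forms satisfying the identity in Lemma~\ref{lma:hefer} are, up to
normalization, the Hefer forms that Andersson introduced and constructed
in \cite{And1}, in the tradition of Berndtsson's division formula,
\cite{Ber}. Proposition~\ref{prop:div} is a version with parameters of the
formulas in \cite{And1} and \cite[Section~5]{AW1}, and it is proved by
their method. The expression \eqref{eq:H} is an iterated integral in the
sense of Chen, \cite{Chen}, and Lemma~\ref{lma:hefer} parallels a standard
calculation for the transport of a flat superconnection, cf.\ \cite{Igu}.

In the Artinian case the top Hefer form is interpreted as a Bezoutian in
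\cite[Section~5]{And2}. For a complete intersection it is classical that
the Bezoutian represents the identity map and restricts to the Jacobian on
the diagonal, so that the residue of the Jacobian is a trace; see Scheja
and Storch, \cite{SS}. What the present note adds is that the choice
\eqref{eq:H} has the diagonal value \eqref{eq:diag} for every resolution,
and that the classical trace argument then gives the full theorem.

\end{document}
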